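\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=27truemm]{geometry}
\usepackage{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Fb}{\overline{\mathbb{F}}_{q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\qdim}{qdim}
\DeclareMathOperator{\diag}{diag}

\theoremstyle{plain}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\newtheorem{remark}[subsubsection]{Remark}

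\begin{document}

\title[On the dimension of the Dinur--Liu--Zhang codes]{On the dimension of the Dinur--Liu--Zhang codes and the Verlinde formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Reed--Solomon Tanner codes of Dinur--Liu--Zhang on coset complexes have nearly linear dimension in the range where they are locally testable. For a fixed large field and a fixed local rate, however small, the dimension is at least $N^{1-\varepsilon}$, where $N$ is the length. The previous lower bound for a fixed field was polylogarithmic in $N$. More precisely, we bound the dimension from below by a sum of dimensions of conformal blocks that is independent of the field, and we show that equality holds over all sufficiently large prime fields. We also compute the growth rate of this sum in closed form for $\SL_3$. The lower bound and the equality hold for coset complexes of every dimension at least two.
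\end{abstract}

\maketitle

\section{Introduction}
Tanner codes, introduced in \cite{Tan81}, are long linear codes assembled from copies of a short one. A word belongs to the code if its restriction to each member of a given family of small sets lies in a prescribed local code. When these sets come from an expander graph, the code has large distance (\cite{SS96}). The dimension is usually estimated by subtracting the number of constraints from the length, which gives nothing if the local codes have small rate.

Local codes of small rate are nevertheless desirable. They help in proving local testability, and for Reed--Solomon local codes they allow codewords to be multiplied coordinatewise. Locally testable codes of constant rate and distance were first constructed on square complexes (\cite{DELLM22}, \cite{PK22}). On simplicial complexes, Dinur, Liu and Zhang \cite{DLZ23} placed Reed--Solomon codes on a variant of the coset complexes of Kaufman--Oppenheim \cite{KO18}. Their codes have a transitive symmetry group and the multiplication property, and they are locally testable when the field size $q$ is prime and the local degree $d$ is less than $q/4$. Counting constraints works only for $d>2q/3$. For smaller $d$, the lower bound in \cite[Theorem 1.3]{DLZ23} comes from a Reed--Muller subcode, and for fixed $q$ it is polylogarithmic in the length. The first question in \cite[Subsection 1.2]{DLZ23} asks for the exact rate of these codes, and how close this bound is to the truth.

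More recently, positive rate has been obtained for other codes with a multiplication property, by Kopparty--Tamo on algebraically defined graphs \cite{KT26}, and in \cite{GM26} on coset complexes over matrix algebras.

In this paper, we study the original codes of \cite{DLZ23}. In outline, our results are the following.
\begin{enumerate}
\item The dimension is at least an explicit sum of Verlinde numbers, which does not depend on $q$.
\item This sum is the exact dimension when $q$ is a prime that is large in terms of the other parameters.
\item For fixed $q$, the sum grows like a power of the length. The exponent tends to $1$ if $q\to\infty$ with $d/q$ bounded below. In particular, the Reed--Muller bound is exponentially far from the truth.
\end{enumerate}

We now give the precise statements for $\SL_3$. Let $s\neq0$ generate the field $\F_{q^n}$ over $\F_q$, and put $G:=\SL_3(\F_{q^n})$. For $\alpha\in\F_q$, put
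\[
h_0(\alpha):=\begin{pmatrix}1&0&0\\0&1&0\\s\alpha&0&1\end{pmatrix},\quad
h_1(\alpha):=\begin{pmatrix}1&\alpha&0\\0&1&0\\0&0&1\end{pmatrix},\quad
h_2(\alpha):=\begin{pmatrix}1&0&0\\0&1&\alpha\\0&0&1\end{pmatrix}.
\]
For $\bd=(d_0,d_1,d_2)$, the code $C(s,\bd)$ consists of the functions $f\colon G\to\F_q$ such that $\alpha\mapsto f(gh_i(\alpha))$ has degree at most $d_i$ for all $g$ and $i$. Its length is $N=|G|<q^{8n}$. Put $k:=d_0+d_1+d_2$. In the fusion ring of $\mathfrak{sl}_3$ at level $k$, expand
\[
[V_{d_1\omega_1+d_2\omega_2}]\cdot\Bigl(\sum_{\lambda}(\dim V_\lambda)[V_\lambda]\Bigr)^{n}
\]
in the standard basis $\{[V_\lambda]\}$, and let $v_n(\bd)$ be the sum of the coefficients.

\begin{theorem}[see Theorem \ref{thm:main} for $\SL_m$]
\label{thm:intro1}
If $k\le q-2$, then
\[
\dim C(s,\bd)\ \ge\ v_n(\bd).
\]
For given $n$ and $\bd$, equality holds for every sufficiently large prime $q$ and every $s$.
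\end{theorem}

Thus $v_n(\bd)$ is the best possible lower bound that is independent of $q$. Its size is described by the next theorem.

\begin{theorem}[see Proposition \ref{prop:beta} and Theorem \ref{thm:growth}]
\label{thm:intro2}
Suppose that $\bd=(d,d,d)$ with $1\le d\le (q-2)/3$, and put $\kappa:=3(d+1)$. Then $\dim C(s,\bd)\ge\beta^n$, where
\[
\beta=\frac{\kappa^2}{192\sin^4(\pi/\kappa)}\Bigl(\kappa^2-1+\frac{3}{\sin^2(\pi/\kappa)}\Bigr)>\bigl(0.9\,(d+1)\bigr)^8 .
\]
In particular,
\[
\dim C(s,\bd)\ \ge\ N^{\gamma},\qquad \gamma=\frac{\log(0.9\,(d+1))}{\log q}.
\]
\end{theorem}

For $d=1$ this gives dimension at least $141^n$, while the polynomials of degree at most one in the $\F_q$-coordinates of a matrix span a space of dimension $9n+1$. For $d=\lfloor\delta q\rfloor$ with $\delta<1/4$ and $q$ a large prime, it shows that the locally testable codes of \cite{DLZ23} have dimension at least $N^{1-\varepsilon}$ (Theorem \ref{thm:ltc}). The bound is close to the dimension $(d+1)^{8n}$ of the $8n$-fold tensor power of the local code, which has about the same length. In the tensor code each coordinate lies on $8n$ lines, whereas here it lies on three.

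The simplest case $\bd=(1,0,0)$ already shows where the additional codewords come from. Let $w_1,w_2,w_3$ be the columns of $g\in G$, and extend them to a sequence by $w_{r+3}=s^{-1}w_r$ for $r\in\Z$. Right multiplication by $h_i(\alpha)$ adds $\alpha w_r$ to $w_{r+1}$ for all $r\equiv i \pmod 3$. Regard $\F_{q^n}^3$ as a vector space of dimension $3n$ over $\F_q$, and consider
\begin{equation}
\label{eq:toy}
w_1\wedge w_2\wedge\cdots\wedge w_r\qquad(1\le r\le 3n).
\end{equation}
This vector is fixed by $h_1(\alpha)$ and $h_2(\alpha)$, and $h_0(\alpha)$ changes it into $(w_1+\alpha w_0)\wedge w_2\wedge\cdots\wedge w_r$. Hence all coordinates of (\ref{eq:toy}) are codewords, although they are given by polynomials of degree $r$. In this case $v_n(\bd)=7^n$.

In general we do not write the codewords down. We treat $g$ and its Frobenius conjugates as $n$ independent matrices, and the conjugates of $s$ as $n$ independent parameters. The conditions defining the code then become a system of linear equations that makes sense over $\Z$. Over $\C$, the $h_i$ are the simple root subgroups of a loop group, and the solutions are conformal blocks on $\mathbb{P}^1$. The space of solutions cannot become smaller under specialization, and it remains to show that no solution vanishes on the finite group $G$.

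The computation over $\C$ follows known lines. Describing intertwining operators by vectors killed by powers of the Chevalley generators goes back to Parthasarathy--Ranga Rao--Varadarajan \cite{PRV67}; for affine algebras and their quantum analogues, see \cite{TK88} and \cite{DJO93}. Powers of elements such as $\sum(\dim V_\lambda)[V_\lambda]$ occur in the study of coinvariants of integrable modules, see \cite{FKLMM01}. What we add is the relation with the codes, and the passage to and from finite fields.

We stress that our upper bound requires $q$ to be large in terms of $n$ and $\bd$. For fixed $q$ and large $n$ we prove only the lower bound. In particular, we do not decide whether some of these codes are locally testable and have constant rate at the same time.

Section \ref{sec:statement} fixes the notation and states the general form of Theorem \ref{thm:intro1}, which is proved in Section \ref{sec:proof}. In Section \ref{sec:growth} we estimate $v_n(\bd)$ and deduce Theorem \ref{thm:intro2}.

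\section{Statement of the dimension theorem}
\label{sec:statement}

\subsection{Basic notation}
Let $q$ be a power of a prime $p$. We fix integers $m\ge3$ and $n\ge1$, and put $Q:=q^n$. Let $\bG:=\SL_m$ over $\Z$, and $G:=\bG(\F_Q)$. We write $T$ for the diagonal torus of $\bG$, and $U$ (resp.\ $U^-$) for the upper (resp.\ lower) unitriangular subgroup. For $a\ne b$, we put $x_{ab}(c):=1+cE_{ab}$, where $E_{ab}$ is the matrix unit.

Let $\g:=\mathfrak{sl}_m(\C)$, with fundamental weights $\omega_1,\dots,\omega_{m-1}$. For a dominant weight $\lambda=\sum a_i\omega_i$, we put $|\lambda|:=\sum a_i$, and we denote by $V_\lambda$ the irreducible representation of highest weight $\lambda$. For an integer $K\ge0$, let $P_K$ be the set of dominant weights with $|\lambda|\le K$. Since $|\lambda|$ is the value of $\lambda$ on the highest coroot, and all roots are conjugate, we have for $a\neq b$
\begin{equation}
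\label{eq:level}
E_{ab}^{K+1}=0 \text{ on } V_\lambda\iff \lambda\in P_K .
\end{equation}

We fix a tuple $\bd=(d_0,\dots,d_{m-1})$ of non-negative integers, and put
\[
k:=\sum_{i=0}^{m-1}d_i,\qquad \kappa:=k+m,\qquad \Lambda:=\sum_{i=1}^{m-1}d_i\omega_i\in P_k .
\]

\subsection{Definition of the codes and the Verlinde numbers}
Let $s\in\F_Q^\times$ satisfy $\F_q(s)=\F_Q$. For $\alpha\in\F_q$, we put
\[
h_0(\alpha):=x_{m1}(s\alpha),\qquad h_i(\alpha):=x_{i,i+1}(\alpha)\quad(1\le i\le m-1).
\]

\begin{definition}
The code $C(s,\bd)$ is the space of functions $f\colon G\to\F_q$ such that, for all $g\in G$ and $0\le i\le m-1$, the function $\alpha\mapsto f(gh_i(\alpha))$ on $\F_q$ is given by a polynomial of degree at most $d_i$. We write $\overline{C}$ for the space of $\Fb$-valued functions satisfying the same conditions. Then $\overline{C}=C(s,\bd)\otimes_{\F_q}\Fb$.
\end{definition}

\begin{remark}
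In \cite{DLZ23}, where the main case is $m=3$, the one-parameter subgroups are $x_{i,i+1}(t\alpha)$ and $x_{m1}(t\alpha)$ for an element $t\neq0$ of a finite extension of $\F_q$. The top-dimensional faces of the coset complex are the elements of the group that they generate. Conjugation by $\diag(1,t,\dots,t^{m-1})$ carries these subgroups to ours with $s=t^m$, and the group generated is then $\SL_m(\F_q(s))$ by Lemma \ref{lem:generation} below. So the codes are the same.
\end{remark}

Next, we recall the facts on conformal blocks that we need. Let $\widehat{\g}:=\g[z^{\pm1}]\oplus\C\mathbf{c}$ be the affine Lie algebra. Its Chevalley generators $e_i,f_i$ and simple coroots $\alpha_i^\vee$ ($0\le i\le m-1$) are chosen so that
\[
e_0=E_{m1}\otimes z,\qquad e_i=E_{i,i+1}\otimes1\quad(i\ge1),\qquad \sum_i\alpha_i^\vee=\mathbf{c}.
\]
For $\nu\in P_k$, let $H_\nu$ be the integrable highest weight module of level $k$ attached to $\nu$. Let $\mathcal{R}_k$ be the fusion ring of level $k$. It is a commutative ring with basis $[\lambda]$ ($\lambda\in P_k$), unit $[0]$, and non-negative structure constants. We write $\langle x:\nu\rangle$ for the coefficient of $[\nu]$ in $x\in\mathcal{R}_k$. The map $[\lambda]\mapsto[\lambda^*]$ given by duality is a ring involution, and $\langle x[\nu^*]:0\rangle=\langle x:\nu\rangle$. The following statements are proved in \cite{TUY89} and \cite{Bea96}.
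\begin{enumerate}
\item[(F1)] Let $s_0,\dots,s_{n-1}\in\C^\times$ be distinct, and let $\mu,\nu,\lambda_0,\dots,\lambda_{n-1}\in P_k$. Let $\g[z^{\pm1}]$ act on $H_\mu\otimes H_\nu\otimes\bigotimes_jV_{\lambda_j}$ through expansion at $\infty$, expansion at $0$, and evaluation at the points $s_j$, respectively. Then the space of coinvariants has dimension $\langle[\mu][\nu][\lambda_0]\cdots[\lambda_{n-1}]:0\rangle$.
\item[(F2)] The quantum dimension
\[
\qdim(\lambda):=\prod_{\alpha>0}\frac{\sin(\pi\langle\lambda+\rho,\alpha^\vee\rangle/\kappa)}{\sin(\pi\langle\rho,\alpha^\vee\rangle/\kappa)}>0\qquad(\lambda\in P_k)
\]
extends to a ring homomorphism $\mathcal{R}_k\to\mathbb{R}$. Here $\rho=\sum\omega_i$, and $\alpha$ runs over the positive roots of $\g$.
\end{enumerate}

\begin{definition}
We put
\[
\Theta:=\sum_{\lambda\in P_k}(\dim V_\lambda)[\lambda]\in\mathcal{R}_k,\qquad
v_n(\bd):=\sum_{\nu\in P_k}\langle[\Lambda]\Theta^n:\nu\rangle .
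\]
\end{definition}

\subsection{Dimension theorem}

\begin{theorem}
\label{thm:main}
\begin{enumerate}
\item If $k\le q-2$, then $\dim C(s,\bd)\ge v_n(\bd)$.
\item There is a constant $p_0=p_0(m,n,\bd)$ such that $\dim C(s,\bd)=v_n(\bd)$ for every prime $q\ge p_0$ and every $s$ as above.
\end{enumerate}
\end{theorem}

\section{Proof of the dimension theorem}
\label{sec:proof}

\subsection{Polynomial solutions}
For $K\ge0$, let $A_K\subset\Z[\bG]$ consist of the functions that are linear combinations of matrix coefficients of the $V_\lambda$ with $\lambda\in P_K$. These representations are defined over $\Q$, so $A_K\otimes\C$ is the span of all their matrix coefficients. The $\Z$-module $\Z[\bG]$ is free, and $A_K$ is a saturated submodule of finite rank, hence a direct summand. We put
\[
B_K:=A_K^{\otimes n}\subset\Z[\bG^n].
\]
For every field $R$, we may then regard $B_K\otimes R$ as a subspace of $R[\bG^n]$. The factors of $\bG^n$ are indexed by $0\le j\le n-1$.

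\begin{definition}
Let $R$ be a field and $\bs=(s_0,\dots,s_{n-1})\in R^n$. We put
\[
\bh_0(\alpha):=(x_{m1}(s_j\alpha))_j,\qquad \bh_i(\alpha):=(x_{i,i+1}(\alpha))_j\quad(1\le i\le m-1),
\]
where $\alpha$ is an indeterminate. For $f\in R[\bG^n]$, we define $\cD_{i,l}f\in R[\bG^n]$ by
\[
f(g\,\bh_i(\alpha))=\sum_{l\ge0}\alpha^l\,(\cD_{i,l}f)(g).
\]
Finally, we put
\[
Y_K(\bs):=\{f\in B_K\otimes R\mid \cD_{i,l}f=0\text{ for all } i \text{ and all } l>d_i\}.
\]
\end{definition}

We first compute this space over $\C$. Let $s_0,\dots,s_{n-1}\in\C^\times$ be distinct, and let $\lambda_0,\dots,\lambda_{n-1}$ be dominant weights. Evaluation at the points $s_j$ is a surjection $\g[z^{\pm1}]\to\g^n$. It makes $V:=\bigotimes_jV_{\lambda_j}$ an irreducible $\widehat{\g}$-module of level $0$, on which $\bh_i(\alpha)$ acts as $\exp(\alpha e_i)$. We put
\[
Z(V):=\{v\in V\mid e_i^{d_i+1}v=0\text{ for } 0\le i\le m-1\}.
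\]
Let $H^-$ be the restricted dual of $H_\Lambda$. It is the integrable lowest weight module of level $-k$ on whose lowest weight vector $\alpha_i^\vee$ acts by $-d_i$ for all $i$.

\begin{lemma}
\label{lem:prv}
We have
\[
Z(V)\simeq\bigoplus_{\nu\in P_k}\Hom_{\widehat{\g}}(H^-\otimes H_\nu,V).
\]
\end{lemma}

\begin{proof}
The space $Z(V)$ is stable under $\widehat{\mathfrak{h}}:=\bigoplus_i\C\alpha_i^\vee$. Let $v\in Z(V)$ be a non-zero weight vector, say $\alpha_i^\vee v=\eta_iv$, and put $\nu_i:=d_i+\eta_i$. Since $V$ has level $0$, we have $\sum_i\nu_i=k$. Decompose $V$ under the $i$-th copy of $\mathfrak{sl}_2$. If $v$ has a non-zero component in an irreducible summand of highest weight $r$, then $(r-\eta_i)/2\le d_i$, and hence $0\le(r+\eta_i)/2\le\nu_i$. Therefore
\begin{equation}
\label{eq:frel}
\nu_i\ge0\quad\text{and}\quad f_i^{\nu_i+1}v=0 .
\end{equation}
In particular $\nu:=\sum_{i\ge1}\nu_i\omega_i$ lies in $P_k$, and it determines the weight $\eta=(\eta_i)$.

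Now fix $\nu\in P_k$, and let $\eta$ be the corresponding weight. Let $M^-$ be the lowest weight Verma module covering $H^-$, with generator $u$, and let $M$ be the Verma module covering $H_\nu$, with generator $u'$. They are induced from two opposite Borel subalgebras, whose sum is $\widehat{\g}$ and whose intersection is $\widehat{\mathfrak{h}}$. By the Poincar\'e--Birkhoff--Witt theorem,
\begin{equation}
\label{eq:ind}
M^-\otimes M\simeq U(\widehat{\g})\otimes_{U(\widehat{\mathfrak{h}})}\C_\eta,
\end{equation}
with generator $u\otimes u'$. By \cite[Corollary 10.4]{Kac90}, the kernels of $M^-\to H^-$ and $M\to H_\nu$ are generated by the singular vectors $e_i^{d_i+1}u$ and $f_i^{\nu_i+1}u'$, respectively. We apply (\ref{eq:ind}) also to the Verma modules generated by these vectors. This shows that the kernel of $M^-\otimes M\to H^-\otimes H_\nu$ is generated by the vectors
\[
e_i^{d_i+1}u\otimes u'=e_i^{d_i+1}(u\otimes u'),\qquad u\otimes f_i^{\nu_i+1}u'=f_i^{\nu_i+1}(u\otimes u').
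\]
Hence $\Hom_{\widehat{\g}}(H^-\otimes H_\nu,V)$ is the space of vectors of weight $\eta$ in $V$ killed by all $e_i^{d_i+1}$ and all $f_i^{\nu_i+1}$. By (\ref{eq:frel}), this is the $\eta$-weight space of $Z(V)$.
\end{proof}

\begin{lemma}
\label{lem:vanish}
If $Z(V)\ne0$, then $\lambda_j\in P_k$ for all $j$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:prv}, there is a non-zero homomorphism $\varphi\colon H^-\otimes H_\nu\to V$. It is surjective because $V$ is irreducible. The elements $E(r):=E_{1m}\otimes z^r$ of $\widehat{\g}$ commute with each other. For a formal variable $y$, put
\[
E_+:=\sum_{r\ge0}E(r)y^{-r-1},\qquad E_-:=\sum_{r<0}E(r)y^{-r-1}.
\]
On an integrable highest weight module of level $k$, one has $(E_++E_-)^{k+1}=0$ (see \cite[Section 6.6]{LL04}). On $H^-\otimes H_\nu$, write
\[
1\otimes(E_++E_-)=(E_-\otimes1+1\otimes E_-)+B,\qquad B:=1\otimes E_+-E_-\otimes1 .
\]
The map $\varphi$ carries the first summand to the action of $E_-$ on $V$. This action is the expansion at $y=0$ of $\sum_jE^{(j)}/(s_j-y)$, where $E^{(j)}$ denotes $E_{1m}$ acting on the $j$-th factor. Thus, for $w\in H^-\otimes H_\nu$,
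\begin{equation}
\label{eq:pole}
0=\sum_{l=0}^{k+1}\binom{k+1}{l}\Bigl(\sum_j\frac{E^{(j)}}{s_j-y}\Bigr)^{l}\varphi(B^{k+1-l}w).
\end{equation}
The coefficients of $B$ commute, and all but finitely many of them kill $w$. So each $B^{k+1-l}w$ is a Laurent polynomial in $y$, and (\ref{eq:pole}) is an identity of rational functions. Its term of order $-(k+1)$ at $y=s_j$ gives $(E^{(j)})^{k+1}\varphi(w)=0$. We conclude by (\ref{eq:level}).
\end{proof}

\begin{proposition}
\label{prop:complex}
Suppose that $K\ge k$, and that $\bs\in\C^n$ has distinct non-zero coordinates. Then $\dim Y_K(\bs)=v_n(\bd)$.
\end{proposition}

\begin{proof}
Under right translation, $B_K\otimes\C$ is the direct sum of $\dim V$ copies of $V=\bigotimes_jV_{\lambda_j}$ for each $(\lambda_j)\in P_K^n$, and $\cD_{i,l}$ acts as $e_i^l/l!$. By Lemma \ref{lem:vanish}, we get
\[
\dim Y_K(\bs)=\sum_{(\lambda_j)\in P_k^n}\Bigl(\prod_j\dim V_{\lambda_j}\Bigr)\dim Z\Bigl(\bigotimes_jV_{\lambda_j}\Bigr).
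\]
The automorphism of $\widehat{\g}$ given by $z\mapsto z^{-1}$ and $\mathbf{c}\mapsto-\mathbf{c}$ turns $H^-$ into $H_{\Lambda^*}$. So the space $\Hom_{\widehat{\g}}(H^-\otimes H_\nu,V)$ is dual to the space of coinvariants in (F1) for the weights $\Lambda^*,\nu,\lambda_0^*,\dots,\lambda_{n-1}^*$. Its dimension is therefore $\langle[\Lambda][\lambda_0]\cdots[\lambda_{n-1}]:\nu\rangle$. The assertion now follows from Lemma \ref{lem:prv}.
\end{proof}

\begin{proposition}
\label{prop:special}
Suppose that $K\ge k$. Let $R$ be a field and $\bs\in R^n$.
\begin{enumerate}
\item We have $\dim Y_K(\bs)\ge v_n(\bd)$.
\item Equality holds if the coordinates of $\bs$ are distinct and non-zero, and the characteristic of $R$ is larger than a constant depending only on $m,n,\bd,K$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose $\Z$-bases of $B_K$ and $\Z[\bG^n]$. There is a finite matrix $\Phi$ over $\Z[S_0,\dots,S_{n-1}]$ such that $Y_K(\bs)=\ker\Phi(\bs)$ for all $R$ and $\bs$. Put
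\[
r:=\operatorname{rank}B_K-v_n(\bd),\qquad \Pi:=\prod_jS_j\prod_{j<j'}(S_j-S_{j'}).
\]
By Proposition \ref{prop:complex}, the matrix $\Phi$ has rank $r$ at every complex point where $\Pi\ne0$. Hence its minors of size $r+1$ vanish identically, which proves (1). By the Nullstellensatz, its minors of size $r$ generate the unit ideal of $\Q[S_0,\dots,S_{n-1},\Pi^{-1}]$. So the ideal that they generate in $\Z[S_0,\dots,S_{n-1},\Pi^{-1}]$ contains a non-zero integer. This proves (2).
\end{proof}

\subsection{Proof of the lower bound}
From now on, we take $R=\Fb$ and
\[
\bs:=(s,s^q,\dots,s^{q^{n-1}}).
\]
The coordinates of $\bs$ are distinct and non-zero. Let $\sigma$ raise the entries of a matrix to the $q$-th power, and define a homomorphism
\[
\iota\colon G\to\bG(\Fb)^n,\qquad g\mapsto(g,\sigma(g),\dots,\sigma^{n-1}(g)).
\]
For $f\in\Fb[\bG^n]$, we put $\ev(f):=f\circ\iota$. For $\alpha\in\F_q$ we have $\iota(h_i(\alpha))=\bh_i(\alpha)$, and hence
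\begin{equation}
\label{eq:ev}
\ev(f)(gh_i(\alpha))=\sum_{l}\alpha^l\ev(\cD_{i,l}f)(g)\qquad(g\in G).
\end{equation}
In particular, $\ev$ maps $Y_K(\bs)$ into $\overline{C}$.

\begin{definition}
Let $x_{ab}^{(j)}(c)\in\bG^n$ denote $x_{ab}(c)$ placed in the $j$-th factor. Let $\cP_K$ be the space of $f\in\Fb[\bG^n]$ such that the polynomial
\[
c\mapsto f(g\,x_{ab}^{(j)}(c)\,g')
\]
has degree at most $K$ for all $g,g'\in\bG(\Fb)^n$, all $j$, and all $a\neq b$.
\end{definition}

The space $\cP_K$ is stable under left and right translations. It is also stable under $\cD_{i,l}$, since $\cD_{i,l}f$ is a linear combination of right translates of $f$ by interpolation. For $f\in B_K$, the required degree bound is an identity in $\Z[\bG^n\times\bG^n][c]$, which holds by (\ref{eq:level}). Thus $B_K\otimes\Fb\subset\cP_K$.

\begin{lemma}
\label{lem:inj}
If $K\le q-2$, then $\ev$ is injective on $\cP_K$.
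\end{lemma}

\begin{proof}
The kernel is stable under left and right translations by $\iota(G)$. Suppose that it is non-zero. Since $U^-(\F_Q)\times U(\F_Q)$ is a finite $p$-group, the kernel contains some $f\ne0$ that is left invariant under $\iota(U^-(\F_Q))$ and right invariant under $\iota(U(\F_Q))$.

Let $a<b$ and $g\in\bG(\Fb)^n$. The polynomial
\[
(c_0,\dots,c_{n-1})\mapsto f\bigl(g\cdot(x_{ab}(c_j))_j\bigr)-f(g)
\]
has degree less than $q$ in each variable, and it vanishes at $(c,c^q,\dots,c^{q^{n-1}})$ for all $c\in\F_Q$. The substitution $c_j=c^{q^j}$ sends its monomials to distinct monomials of degree less than $Q$. Hence the polynomial is zero, and $f$ is right invariant under $U(\Fb)^n$. In the same way, $f$ is left invariant under $U^-(\Fb)^n$.

Decompose $f$ into weight vectors for right translation by $T(\Fb)^n$. Each component lies in $\cP_K$ and has the same two invariance properties. Let $\Delta_i$ be the leading principal minor of size $i$. The functions $\Delta_1,\dots,\Delta_{m-1}$ are left $U^-$-invariant and right $U$-invariant, and they restrict to a basis of the character group of $T$. So, on the dense open subset $(U^-TU)^n$, each non-zero component of $f$ is a scalar multiple of
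\begin{equation}
\label{eq:monomial}
\prod_{j=0}^{n-1}\prod_{i=1}^{m-1}\Delta_i(g_j)^{a_{ij}}
\end{equation}
for some integers $a_{ij}$. At the point $x_{i,i+1}^{(j)}(c)\,x_{i+1,i}^{(j)}(1)$, the function (\ref{eq:monomial}) takes the value $(1+c)^{a_{ij}}$. By the definition of $\cP_K$, we obtain $0\le a_{ij}\le K$.

We identify $T(\F_Q)$ with $(\F_Q^\times)^{m-1}$ by the $\Delta_i$. The pullback of (\ref{eq:monomial}) to $T(\F_Q)$ under $\iota$ is the character with exponents $\sum_ja_{ij}q^j$ ($1\le i\le m-1$). Since $K\le q-2$, these exponents lie in $[0,Q-2]$ and determine the $a_{ij}$. Thus the restriction of $\ev(f)$ to $T(\F_Q)$ is a non-trivial linear combination of distinct characters. This contradicts $\ev(f)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (1)]
By Lemma \ref{lem:inj}, the map $\ev\colon Y_k(\bs)\to\overline{C}$ is injective. By Proposition \ref{prop:special} (1), its source has dimension at least $v_n(\bd)$.
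\end{proof}

\subsection{Proof of the equality for large primes}
In this subsection, $q=p$ is a prime. A quantity is called bounded if it is bounded in terms of $m,n,\bd$, and ``$p$ is large'' has the corresponding meaning. We let $G$ act on functions by right translation. A function on $\F_p$ has degree at most $D$ if and only if its $(D+1)$-st difference vanishes. Therefore
\[
\overline{C}=\{f\colon G\to\Fb\mid(h_i(1)-1)^{d_i+1}f=0\text{ for all } i\}.
\]
We write $\overline{C}_D$ for the space obtained by replacing every $d_i$ with $D$. Our aim is to show that every codeword generates a representation of bounded dimension.

\begin{lemma}
\label{lem:heis}
Let $D\ge0$, and suppose that $p$ is large in terms of $D$. Let $H$ be a finite $p$-group generated by two elements $x,y$ whose commutator is central, and let $I$ be the augmentation ideal of $\Fb[H]$. If a vector $w$ in an $\Fb[H]$-module satisfies
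\[
(x-1)^{D+1}w=(y-1)^{D+1}w=0,
\]
then $I^{4D+1}w=0$.
\end{lemma}

\begin{proof}
Consider the graded ring and the graded left module
\[
\mathcal{U}:=\Z\langle X,Y\rangle/\bigl([X,[X,Y]],[Y,[X,Y]]\bigr),\qquad
\mathcal{V}:=\mathcal{U}/(\mathcal{U}X^{D+1}+\mathcal{U}Y^{D+1}),
\]
where $X$ and $Y$ have degree one. Then $\mathcal{V}\otimes\C$ is the irreducible $\mathfrak{sl}_3$-module of highest weight $D(\omega_1+\omega_2)$, graded by the height above its lowest weight. Its top degree is $4D$. So the finitely generated abelian group $\mathcal{V}_{4D+1}$ is finite, and we may assume that $p$ does not divide its order.

The ring $\bigoplus_rI^r/I^{r+1}$ is generated by the classes of $x-1$ and $y-1$. Their commutator is the class of $xyx^{-1}y^{-1}-1$ in $I^2/I^3$, which is central. Hence $\bigoplus_rI^rw/I^{r+1}w$ is a graded quotient of $\mathcal{V}\otimes\Fb$. It follows that $I^{4D+1}w=I^{4D+2}w$. Since $I$ is nilpotent, this space is zero.
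\end{proof}

\begin{lemma}
\label{lem:generation}
There is an integer $L=L(m,n)$ such that every element of $G$ is a product of at most $L$ elements of the form $h_i(\alpha)$. This holds for every prime power $q$.
\end{lemma}

\begin{proof}
For $a\in\Z$, let $\overline{a}\in\{1,\dots,m\}$ be its residue modulo $m$. For integers $a<b$ with $\overline a\ne\overline b$, put
\[
y_{ab}(\alpha):=x_{\overline{a}\,\overline{b}}(s^{e}\alpha),\qquad e:=\lfloor(b-1)/m\rfloor-\lfloor(a-1)/m\rfloor .
\]
Each $y_{a,a+1}$ is one of the $h_i$. Suppose that $b-a\ge2$. Since $m\ge3$, there is $c\in\{a+1,a+2\}$ such that $c<b$ and $\overline a,\overline b,\overline c$ are distinct. Then $y_{ab}(\alpha)$ is the commutator of $y_{ac}(\alpha)$ and $y_{cb}(1)$. By induction, $y_{ab}(\alpha)$ is a word in the $h_i$ whose length is bounded in terms of $b-a$.

For given $\overline a$ and $\overline b$, the exponent $e$ takes $n$ consecutive values as $b-a$ ranges up to $mn$. The corresponding powers of $s$ form a basis of $\F_Q$ over $\F_q$. So every elementary matrix in $G$ is a word of length bounded in terms of $m$ and $n$. We conclude by Gaussian elimination.
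\end{proof}

\begin{proposition}
\label{prop:algebraic}
There is a bounded integer $K\ge k$ such that $\overline{C}\subset\ev(B_K\otimes\Fb)$ for all large $p$.
\end{proposition}

\begin{proof}
Since $m\ge3$, any two of the elements $h_i(1)$ generate a $p$-group in which their commutator is central. By Lemma \ref{lem:heis}, we have $h_i(\alpha)\overline{C}_D\subset\overline{C}_{4D}$ for all $i$ and $\alpha$, provided that $p$ is large in terms of $D$.

Let $f\in\overline{C}\subset\overline{C}_k$, and let $W$ be the representation of $G$ generated by $f$. By Lemma \ref{lem:generation}, we have $W\subset\overline{C}_{D}$ with $D:=4^Lk$ if $p$ is large. So, for $w\in W$ and each $i$, the vectors $h_i(\alpha)w$ span a space of dimension at most $D+1$. Using Lemma \ref{lem:generation} again, we get
\[
\dim W\le r:=(m(D+1))^L .
\]

By a theorem of Guralnick \cite{Gur99}, a faithful representation of dimension at most $p-2$ in characteristic $p$ of a finite group without non-trivial normal $p$-subgroups is semisimple. The group $G$ is quasi-simple, and its center has order prime to $p$. So the theorem applies to the image of $G$ in $\mathrm{GL}(W)$, and $W$ is semisimple for large $p$. Since $f(g)=(gf)(1)$, the function $f$ is a sum of matrix coefficients of simple $\Fb[G]$-modules of dimension at most $r$.

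Let $L(\lambda)$ be the simple $\bG_{\Fb}$-module of highest weight $\lambda$. By Steinberg's theorems \cite{Ste63}, every simple $\Fb[G]$-module is the pullback under $\iota$ of $L(\lambda_0)\boxtimes\cdots\boxtimes L(\lambda_{n-1})$, where all coordinates of each $\lambda_j$ in the basis $(\omega_i)$ are less than $p$. If $\lambda=\sum a_i\omega_i$ is such a weight, then restriction to the $i$-th copy of $\SL_2$ shows that $\dim L(\lambda)\ge a_i+1$. Hence only weights $\lambda_j\in P_K$ occur in $W$, where $K:=\max\{k,(m-1)r\}$. Finally, $L(\lambda)$ is a subquotient of the reduction of a $\bG$-stable lattice in $V_\lambda$. So its matrix coefficients lie in $A_K\otimes\Fb$ for $\lambda\in P_K$, and $f\in\ev(B_K\otimes\Fb)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (2)]
Take $K$ as in Proposition \ref{prop:algebraic}, and let $p\ge nK+2$ be large. An element of $\overline{C}$ has the form $\ev(f)$ with $f\in B_K\otimes\Fb$. The right-hand side of (\ref{eq:ev}) is a polynomial in $\alpha$ of degree at most $nK<p$, so it is determined by its values on $\F_p$. Hence $\ev(\cD_{i,l}f)=0$ for $l>d_i$. Lemma \ref{lem:inj} gives $\cD_{i,l}f=0$, that is, $f\in Y_K(\bs)$. Thus $\ev\colon Y_K(\bs)\to\overline{C}$ is bijective, and we conclude by Proposition \ref{prop:special} (2).
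\end{proof}

\section{Growth of the Verlinde numbers}
\label{sec:growth}

\subsection{The growth rate}
We put
\[
\beta:=\qdim(\Theta)=\sum_{\lambda\in P_k}\dim V_\lambda\cdot\qdim(\lambda).
\]

\begin{lemma}
\label{lem:perron}
\begin{enumerate}
\item We have $\lim_{n\to\infty}v_n(\bd)^{1/n}=\beta$.
\item If $d_0=\cdots=d_{m-1}$, then $v_n(\bd)\ge\beta^n$ for all $n$.
\item There is a constant $c_m>0$, depending only on $m$, such that $\beta\ge(c_m\kappa)^{m^2-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (F2), we have
\begin{equation}
\label{eq:perron}
\sum_{\nu\in P_k}\langle[\Lambda]\Theta^n:\nu\rangle\qdim(\nu)=\qdim(\Lambda)\,\beta^n .
\end{equation}
The coefficients are non-negative and the quantum dimensions are positive, so (1) follows.

For $\nu=\sum_{i\ge1}\nu_i\omega_i\in P_k$, put $\nu_0:=k-|\nu|$. Take points $\zeta_1,\dots,\zeta_m$ on the unit circle whose consecutive angular gaps are $2\pi(\nu_i+1)/\kappa$. Up to a factor independent of $\nu$, the number $\qdim(\nu)$ equals $\prod_{a<b}|\zeta_a-\zeta_b|$. By Hadamard's inequality for the Vandermonde matrix, this product is largest when the gaps are equal. In the situation of (2), we therefore have $\qdim(\nu)\le\qdim(\Lambda)$ for all $\nu$, and (\ref{eq:perron}) gives (2).

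By the Weyl dimension formula and (F2), as $\kappa\to\infty$, the ratio $\beta/\kappa^{m^2-1}$ is asymptotic to a positive constant times a Riemann sum for
\[
\int\prod_{\alpha>0}\langle x,\alpha^\vee\rangle\sin(\pi\langle x,\alpha^\vee\rangle)\,dx .
\]
The integral is taken over the alcove defined by $0<\langle x,\alpha^\vee\rangle<1$ for all $\alpha>0$, and it is positive. Since $\beta\ge1$ for every $k$, we obtain (3).
\end{proof}

\subsection{The case of $\SL_3$}

\begin{proposition}
\label{prop:beta}
Suppose that $m=3$, and put $\theta:=\pi/\kappa$. Then
\[
\beta=\frac{\kappa^2}{192\sin^4\theta}\Bigl(\kappa^2-1+\frac{3}{\sin^2\theta}\Bigr)\ \ge\ \frac{\pi^2+3}{192\,\pi^6}\,\kappa^8 .
\]
\end{proposition}

\begin{proof}
For $\lambda=(a-1)\omega_1+(b-1)\omega_2$, we have
\[
\dim V_\lambda=\frac{ab(a+b)}{2},\qquad
\qdim(\lambda)=\frac{\sin2a\theta+\sin2b\theta-\sin2(a+b)\theta}{4\sin^2\theta\,\sin2\theta}.
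\]
We may sum over $a,b\ge1$ with $a+b\le\kappa$, because the last expression vanishes for $a+b=\kappa$. We use
\[
\sum_{b=1}^{\kappa-a}\frac{ab(a+b)}{2}=\frac{a(\kappa-a)(\kappa-a+1)(2\kappa+a+1)}{12},\qquad
\sum_{a+b=c}\frac{ab(a+b)}{2}=\frac{c^4-c^2}{12}.
\]
This gives
\begin{equation}
\label{eq:beta}
48\,\beta\sin^2\theta\,\sin2\theta=\sum_{a=0}^{\kappa-1}P(a)\sin2a\theta,
\end{equation}
where
\[
P(a):=2a(\kappa-a)(\kappa-a+1)(2\kappa+a+1)-a^4+a^2 .
\]
The polynomial $P$ is monic of degree four and has no cubic term. Hence
\[
P(\kappa)-P(0)=\kappa^2-\kappa^4,\qquad P''(\kappa)-P''(0)=12\kappa^2 .
\]

Put $\zeta:=e^{2\sqrt{-1}\theta}$, and let $\partial$ be differentiation. The polynomial $\widetilde{P}:=(\zeta e^{\partial}-1)^{-1}P$ satisfies
\[
\zeta^{a+1}\widetilde{P}(a+1)-\zeta^a\widetilde{P}(a)=\zeta^aP(a).
\]
Since $\zeta^\kappa=1$, the right-hand side of (\ref{eq:beta}) is the imaginary part of $\widetilde{P}(\kappa)-\widetilde{P}(0)$. As a power series in $\partial$,
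\[
(\zeta e^{\partial}-1)^{-1}=-\frac12-\frac{\sqrt{-1}}{2}\cot\Bigl(\theta-\frac{\sqrt{-1}}{2}\partial\Bigr),
\]
and its imaginary part is $-\frac12\cot\theta\,\bigl(1-\partial^2/(4\sin^2\theta)\bigr)$ modulo $\partial^4$. As $\partial^4P$ is constant, we obtain
\[
\sum_{a=0}^{\kappa-1}P(a)\sin2a\theta=\frac{\cot\theta}{2}\Bigl(\kappa^4-\kappa^2+\frac{3\kappa^2}{\sin^2\theta}\Bigr).
\]
Together with (\ref{eq:beta}), this proves the formula. The inequality follows from $\sin\theta\le\theta$ and $\sin^{-2}\theta\ge\theta^{-2}+1/3$.
\end{proof}

For example, $\beta=7$ for $k=1$, and $\beta=141$ for $k=3$. For $k=1$ all quantum dimensions are equal to $1$, so (\ref{eq:perron}) gives $v_n(\bd)=7^n$.

\subsection{Codes of nearly linear dimension}
Let $N=|G|$ be the length of the code. We have $N<q^{(m^2-1)n}$.

\begin{theorem}
\label{thm:growth}
Suppose that $\bd=(d,\dots,d)$ with $1\le d\le(q-2)/m$. Then
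\[
\dim C(s,\bd)\ge\beta^n\ge\bigl(mc_m(d+1)\bigr)^{(m^2-1)n}.
\]
If $m=3$, then $\beta>(0.9\,(d+1))^8$, and
\[
\dim C(s,\bd)\ge N^{\gamma},\qquad \gamma=\frac{\log(0.9\,(d+1))}{\log q}.
\]
\end{theorem}

\begin{proof}
Here $\kappa=m(d+1)$. The first assertion follows from Theorem \ref{thm:main} (1) and Lemma \ref{lem:perron}. The second follows from Proposition \ref{prop:beta} and $N<q^{8n}$, since
\[
\frac{3^8(\pi^2+3)}{192\,\pi^6}>0.45>0.9^8 .\qedhere
\]
\end{proof}

\begin{theorem}
\label{thm:ltc}
Fix $m\ge3$, $0<\delta<1$ and $0<\varepsilon<1$. For every sufficiently large prime power $q$, and $\bd=(d,\dots,d)$ with $d=\lfloor\delta q\rfloor$, we have
\[
\dim C(s,\bd)\ge N^{1-\varepsilon}
\]
for all $n$ and $s$. In particular, if $m=3$, $\delta<1/4$, and $q$ is a sufficiently large prime, then the codes of \cite{DLZ23} have dimension at least $N^{1-\varepsilon}$, have constant relative distance, and are locally testable with $d+2$ queries.
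\end{theorem}

\begin{proof}
The code grows with $d$, so for the dimension bound we may assume that $\delta\le1/(m+1)$. Then $1\le d\le(q-2)/m$ and $mc_m(d+1)\ge mc_m\delta q\ge q^{1-\varepsilon}$ for large $q$, and Theorem \ref{thm:growth} applies. By \cite[Theorem 1.3]{DLZ23}, for fixed $q$ the relative distance is bounded below when $d<q-\Omega(\sqrt{q})$, and the codes are locally testable with $d+2$ queries when $q$ is prime and $d<q/4$.
\end{proof}

\end{document}
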